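\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\mg}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ag}{\mathfrak a}
\newcommand{\cg}{\mathfrak c}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ov}{\overline}
\newcommand{\sub}{\subset}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[Torsion of differentials on Gorenstein curves]{Torsion of differentials on Gorenstein curve singularities whose forms of high order are exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Berger's conjecture, and hence non-rigidity, for all Gorenstein curve singularities whose tangent cone satisfies the cubic identity behind Gao's recent counterexample. The Tjurina number of such a curve of embedding dimension $n$ lies between $\binom n2-n-1$ and $\binom n2$. For $n\ge 10$ the conjecture holds as soon as the $1$-forms of degree five on the tangent cone are exact. Both results follow from one inequality, valid for every reduced curve singularity.
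\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Main results}

Let $(R,\mg)$ be the complete local ring of a singular point of a reduced curve over an algebraically closed field $k$ of characteristic zero. Let $\Om$ be its universally finite module of differentials and $T\sub\Om$ the torsion submodule. Berger \cite{Be} conjectured that $T\neq 0$.

The conjecture is known for quasi-homogeneous curves \cite{Sch}, for smoothable curves \cite{Ba}, for curves in the linkage class of a complete intersection \cite{HW}, and for Gorenstein curves of embedding dimension at most four \cite{He}. Further cases, mostly requiring a small power of $\mg$ to lie in the conductor or in a principal ideal, are treated in \cite{Gu,CGW,HMM}.

Gao \cite{Gao} has recently shown that the conjecture is false in general. The tangent cone $C=\gr_\mg R$ of his curve satisfies the {\it cubic identity}
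\begin{equation}\label{cubic-eq}
uv\,dw=uw\,dv \ \text{ in } \Om_C \ \text{ for all } u,v,w\in C_1 .
\end{equation}
This identity reduces $\Om/dR$ to $\bigwedge^2(\mg/\mg^2)$, and a perturbation of the generators of $R$ then removes all the torsion.

Gao's curve is not Gorenstein, and the Gorenstein case has a significance of its own. For a Gorenstein curve, local duality identifies the dual of $T$ with the space of first order deformations $T^1=\Ext^1_R(\Om,R)$. Thus $\dim T$ is the Tjurina number $\tau$, and a Gorenstein counterexample would be a rigid reduced curve singularity. Whether such singularities exist is an old open problem; the analogous problem for normal surfaces was recently answered negatively in \cite{CHWY}.

Gorenstein curves satisfying \eqref{cubic-eq} do exist. Lopatkin \cite{Lo} used one of them to disprove Christophersen's conjecture on derivations of Artinian algebras, which had been proposed in connection with the rigidity of curves. So it is natural to look for a Gorenstein counterexample to Berger's conjecture in this class. We show that there is none.

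Set $n=\dim\mg/\mg^2$. Let $\ov R$ be the normalization of $R$ and $\cg$ the conductor, and put $\de=\dim\ov R/R$, $c=\dim \ov R/\cg$. Recall that $c\le 2\de$, with equality exactly when $R$ is Gorenstein. The ring $R$ acts on $\Hom_k(\Om,k)$ by $(g\xi)(\eta)=\xi(g\eta)$. Our first result holds for every curve singularity.

\medskip

\noindent
{\bf Theorem A}. {\it There is a linear functional $\xi:\Om\to k$, vanishing on $dR+T$, such that
$$\dim T\ \ge\ \dim \Om/dR-\dim R\xi-(2\de-c).$$}

The point is that the loss is measured by the multiples of a {\it single} functional. If forms of high order are exact, there are few such multiples. To make this precise, write $R=P/I$, where $P=k[[x_1,\ldots,x_n]]$ has maximal ideal $\nn$ and $I\sub\nn^2$. Put $p_j=\binom{n+j-1}{j}$ and
$$b(n,s)=np_{s-1}-p_s-\frac{p_{s+1}}{n}-2(p_0+\ldots+p_{s-1})+1 .$$

\medskip

\noindent
{\bf Theorem B}. {\it (i) If $\mg^2\Om\sub dR+T$, then
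$$\dim T\ge \binom n2-n-1-(2\de-c).$$

\noindent
(ii) If $I\sub\nn^s$ and $\mg^{2s}\Om\sub dR+T$ for some $s\ge 2$, then
$$\dim T\ge b(n,s)-(2\de-c).$$
One has $b(n,2)=(n^2-9n-4)/3$, and $b(n,s)>0$ whenever $n\ge\max(10,s)$.}

\medskip

These hypotheses can be checked on the tangent cone, which need not be reduced, Cohen--Macaulay or Gorenstein. We grade $\Om_C$ so that $d$ preserves degrees.

\medskip

\noindent
{\bf Corollary C}. {\it Let $R$ be Gorenstein.

\noindent
(i) If the tangent cone satisfies \eqref{cubic-eq}, then
$$\binom n2-n-1\ \le\ \tau\ \le\ \binom n2 .$$
Furthermore, $T\ne 0$ and $R$ is not rigid.

\noindent
(ii) If every $1$-form of degree $5$ on the tangent cone is exact, then
$\tau\ge (n^2-9n-4)/3$. In particular, $T\neq 0$ and $R$ is not rigid when $n\ge 10$.}

\medskip

Theorem B also shows that a counterexample to Berger's conjecture satisfying \eqref{cubic-eq} must be far from Gorenstein: it has $2\de-c\ge\binom n2-n-1$.

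Our hypotheses put no bound on the conductor. In Sec.\ \ref{ex-sec} we exhibit curves covered by Corollary C(i) that are not quasi-homogeneous and whose conductor is an arbitrarily high power of $\mg$.

We do not settle Berger's conjecture for all Gorenstein curves, nor the existence of rigid curve singularities. What the results say about the general case is that a rigid Gorenstein curve singularity with $n\ge 10$ must have a form in $\mg^4\Om$ that is not exact.

\subsection{Organization of the paper}

In Section \ref{res-sec} we construct $\xi$ by integrating a Rosenlicht differential with poles of maximal order, and we bound the number of non-exact forms in $\Om/T$ in terms of $\xi$. The comparison of $T$ with $\Om/dR$ is taken from \cite{CGW} and \cite[Lem.\ 2.1]{Gao}. For Gorenstein curves, the vanishing of $\Om/(dR+T)$ characterizes quasi-homogeneity \cite{GMP}, so Proposition \ref{main-prop} can be read as a bound on the deviation from quasi-homogeneity.

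In Section \ref{count-sec} we estimate $\dim\Om/dR$ from below and $\dim R\xi$ from above, and we pass from the tangent cone to $R$.

Section \ref{proof-sec} contains the proofs of the main results and the examples.

\medskip

\noindent
{\it Conventions}. All dimensions are over $k$. We write $\ov R=\prod_{i=1}^r k[[t_i]]$ and $K=\prod_{i=1}^r k((t_i))$. The modules of regular and meromorphic forms on the branches are denoted by $\ov R\,dt$ and $K\,dt$. For $\alpha\in K\,dt$, we denote by $\Res(\alpha)$ the sum of its residues over all the branches.

\section{A residue functional on the module of differentials}\label{res-sec}

\subsection{Forms modulo exact forms}

The kernel of the natural map $\Om\to\ov R\,dt$ is $T$. We denote its image by $J$, and we also write $dR$ for the image of $dR\sub\Om$ in $J$.

\begin{lem}\label{exact-lem}
One has
$$\dim \ov R\,dt/dR=\de-r+1 \ \text{ and } \ \dim T=\dim\Om/dR-\dim J/dR .$$
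\end{lem}

\begin{proof}
The map $d:\ov R\to\ov R\,dt$ is surjective with kernel $k^r$. Since $R$ is local, $R\cap k^r=k$. This gives the first equality. It also shows that $T\cap dR=0$ in $\Om$, so there is an exact sequence of finite-dimensional spaces
$$0\to T\to\Om/dR\to J/dR\to 0. \qedhere$$
\end{proof}

\subsection{Construction of the functional}\label{xi-sec}

Recall Rosenlicht's description of the dualizing module (see \cite[Ch.\ IV]{Se}):
$$\om=\{\alpha\in K\,dt \ |\ \Res(f\alpha)=0 \text{ for all } f\in R\}.$$
Conversely, $R$ is the annihilator of $\om$ under the residue pairing.

Write $\cg=\prod_i t_i^{c_i}k[[t_i]]$, so that $c=\sum_i c_i$. Since $R$ is singular, we have $\cg\sub\mg$, and hence $c_i\ge 1$ for all $i$.

\begin{lem}\label{G-lem}
There exists $G\in K$ such that $dG\in\om$ and $G$ has order exactly $1-c_i$ on the $i$th branch, for every $i$.
\end{lem}

\begin{proof}
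Every form in $\om$ annihilates $\cg$, so its pole on the $i$th branch has order at most $c_i$. This order is attained by some form. Otherwise $t_i^{c_i-1}k[[t_i]]$ would annihilate $\om$ and so would lie in $R$, contradicting the definition of $\cg$. Taking a general linear combination, we find $w\in\om$ with a pole of order exactly $c_i$ on each branch.

Let $a_i$ be the residue of $w$ on the $i$th branch. Then $\sum_i a_i=\Res(w)=0$. Since every element of $R$ has the same constant term on all the branches, the form $w_0=(a_i\,dt_i/t_i)_i$ belongs to $\om$. The form $w-w_0\in\om$ has zero residue on every branch, so it equals $dG$ for some $G\in K$.

If $c_i\ge 2$, then $G$ has order $1-c_i$ on the $i$th branch. If $c_i=1$, then $G$ is regular on that branch, and we choose the constant of integration so that $G$ is a unit there.
\end{proof}

We fix such a $G$ and define
$$\xi:\Om\to J\to k,\qquad \xi(\eta)=\Res(G\eta).$$
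This functional vanishes on $T$ by construction. It also vanishes on $dR$, because
$$\Res(G\,df)=-\Res(f\,dG)=0 \ \text{ for } f\in R.$$

\subsection{The main estimate}

\begin{prop}\label{main-prop}
One has $\dim J/dR\le 2\de-c+\dim R\xi$.
\end{prop}

\begin{proof}
Let $\ag\sub R$ be the annihilator of $\xi$. Then $R/\ag\simeq R\xi$, and
$$\ag=\{g\in R\ |\ \Res(gG\eta)=0 \text{ for all } \eta\in J\}.$$
Thus we have a well defined pairing
$$\ag\times(\ov R\,dt/J)\to k:\ (g,\eta)\mapsto\Res(gG\eta).$$
An element $g\in\ag$ lies in its left kernel if and only if $gG\in\ov R$. By Lemma \ref{G-lem}, this means that $g$ belongs to the ideal
$$\cg':=\prod_i t_i^{c_i-1}k[[t_i]]\sub\ov R.$$
Hence,
\begin{equation}\label{pairing-eq}
\dim\ov R\,dt/J\ \ge\ \dim\ag/(\ag\cap\cg')\ \ge\ \dim R/(R\cap\cg')-\dim R/\ag .
\end{equation}

The ideal $\cg'$ of $\ov R$ is strictly larger than the conductor, so it is not contained in $R$. Since $\dim\cg'/\cg=r$, we get $\dim(R\cap\cg')/\cg\le r-1$. Also, $\dim R/\cg=c-\de$. Therefore,
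$$\dim R/(R\cap\cg')\ge c-\de-r+1 .$$
Combining this with \eqref{pairing-eq} and Lemma \ref{exact-lem}, we obtain
\begin{align*}
\dim J/dR&=(\de-r+1)-\dim\ov R\,dt/J\\
&\le(\de-r+1)-(c-\de-r+1)+\dim R/\ag\\
&=2\de-c+\dim R\xi. \qedhere
\end{align*}
\end{proof}

\section{Forms of low order}\label{count-sec}

\subsection{A lower bound for the number of non-exact forms}

The space of homogeneous polynomial $1$-forms of degree $j\ge1$ in $n$ variables has dimension $np_{j-1}$. Its quotient by the exact forms has dimension
$$z_j:=np_{j-1}-p_j .$$
In particular, $z_1=0$ and $z_2=\binom n2$.

\begin{lem}\label{lower-lem}
(i) One has $\dim\Om/(dR+\mg^2\Om)=\binom n2$.

\noindent
(ii) Assume that $I\sub\nn^s$, and set $q=\dim(I+\nn^{s+1})/\nn^{s+1}$. Then
$$\dim\Om/dR\ \ge\ z_1+\ldots+z_s+\max(0,\,z_{s+1}-nq).$$
\end{lem}

\begin{proof}
We have $\Om=\Om_P/(I\Om_P+P\,dI)$. The Leibniz rule gives $P\,dI\sub dP+I\Om_P$. Hence, for every $N\ge 1$,
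$$\Om/(dR+\mg^N\Om)=\Om_P/(dP+\nn^N\Om_P+I\Om_P).$$
The space $\Om_P/(dP+\nn^N\Om_P)$ is graded, with components of dimensions $z_1,\ldots,z_N$.

For $N=2$ the image of $I\Om_P$ in this space is zero, which proves (i). For $N=s+1$ the image is spanned by the forms $f\,dx_i$, where $f$ runs through a basis of the degree $s$ components of elements of $I$. So it lies in degree $s+1$ and has dimension at most $nq$, which proves (ii).
\end{proof}

\subsection{An upper bound for the multiples of a functional}

\begin{lem}\label{upper-lem}
Let $\xi:\Om\to k$ be a linear functional vanishing on $\mg^N\Om$. Then for $0\le i\le N$,
$$\dim R\xi\le\dim R/\mg^i+\dim\Om/\mg^{N-i}\Om .$$
\end{lem}

\begin{proof}
The module $R\xi/\mg^i\xi$ is a quotient of $R/\mg^i$, while every element of $\mg^i\xi$ is a functional on $\Om/\mg^{N-i}\Om$.
\end{proof}

\subsection{Passing from the tangent cone to the curve}

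For $N=2$ the next lemma is contained in the proof of \cite[Lem.\ 2.2]{Gao} (see also \cite[Prop.\ 4.1]{Lo}). The same argument works for every $N$.

\begin{lem}\label{cone-lem}
Let $C=\gr_\mg R$ and $N\ge 2$. The following conditions are equivalent:

\noindent
(a) every element of $\Om_C$ of degree $N+1$ is exact;

\noindent
(b) $u(v\,dw-w\,dv)=0$ in $\Om_C$ for all $u\in C_{N-1}$ and $v,w\in C_1$.

\noindent
If they hold, then $\mg^N\Om\sub dR$.
\end{lem}

\begin{proof}
Contraction with the Euler derivation of $C$ sends $df$ to $jf$ for $f\in C_j$, so it is injective on exact forms. It kills the forms in (b). Hence (a) implies (b).

Assume (b). The identity then holds for all $u$ of degree at least $N-1$. So for $j\ge N+1$ and $v_1,\ldots,v_j\in C_1$, the $j$ terms in the Leibniz expansion of $d(v_1\cdots v_j)$ are equal. Thus
$$v_1\cdots v_{j-1}\,dv_j=\frac1j\,d(v_1\cdots v_j),$$
and every form of degree $j\ge N+1$ is exact. In particular, (a) holds.

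The natural map $\Om_C\to\bigoplus_{j\ge1}\mg^{j-1}\Om/\mg^j\Om$ is surjective and compatible with $d$. Therefore,
$$\mg^{j-1}\Om\sub d(\mg^j)+\mg^j\Om \ \text{ for } j\ge N+1.$$
Given $\eta\in\mg^N\Om$, we can thus choose successively $f_j\in\mg^j$, for $j\ge N+1$, with
$$\eta-d(f_{N+1}+\ldots+f_j)\in\mg^j\Om.$$
The series $f=\sum_j f_j$ converges in $R$, and $\eta-df\in\bigcap_j\mg^j\Om=0$.
\end{proof}

\section{Proofs of the main results}\label{proof-sec}

\subsection{Proof of Theorem A}

Take the functional $\xi$ of Sec.\ \ref{xi-sec} and substitute the estimate of Proposition \ref{main-prop} into the second equality of Lemma \ref{exact-lem}. \qed

\subsection{Proof of Theorem B}

Let $\xi$ be as in Theorem A.

(i) By assumption $\mg^2\xi=0$, so $\dim R\xi\le n+1$. By Lemma \ref{lower-lem}(i), $\dim\Om/dR\ge\binom n2$. Now apply Theorem A.

(ii) By assumption $\xi$ vanishes on $\mg^{2s}\Om$. Let $q$ be as in Lemma \ref{lower-lem}(ii). We have
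\begin{align*}
\dim R/\mg^{s+1}&=p_0+\ldots+p_s-q,\\
\dim\Om/\mg^{s-1}\Om&\le n(p_0+\ldots+p_{s-2})=\sum_{j=1}^{s-1}(z_j+p_j).
\end{align*}
So Lemma \ref{upper-lem}, with $N=2s$ and $i=s+1$, gives
$$\dim R\xi\le (z_1+\ldots+z_{s-1})+2(p_0+\ldots+p_{s-1})-1+p_s-q .$$
By Theorem A and Lemma \ref{lower-lem}(ii), it follows that
\begin{align*}
\dim T+(2\de-c)\ge{}& z_s+\bigl[q+\max(0,z_{s+1}-nq)\bigr]\\
&-p_s-2(p_0+\ldots+p_{s-1})+1 .
\end{align*}
The expression in brackets is at least
$$q+\frac{z_{s+1}-nq}{n}=\frac{z_{s+1}}n=p_s-\frac{p_{s+1}}n .$$
Since $z_s=np_{s-1}-p_s$, we obtain $\dim T+(2\de-c)\ge b(n,s)$.

For $s=2$ we have
$$b(n,2)=n^2-\frac{n(n+1)}2-\frac{(n+1)(n+2)}6-2(n+1)+1=\frac{n^2-9n-4}3,$$
which is positive for $n\ge10$. For $3\le s\le n$ we use the estimates
\begin{gather*}
\frac{p_s}{p_{s-1}}=\frac{n+s-1}s<\frac n3+1,\qquad
\frac{p_{s+1}}{np_s}=\frac{n+s}{n(s+1)}<\frac14+\frac1n,\\
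\frac{p_0+\ldots+p_{s-1}}{p_{s-1}}=\frac{n+s-1}n<2 .
\end{gather*}
They give
$$\frac{b(n,s)}{p_{s-1}}>n-\Bigl(\frac n3+1\Bigr)\Bigl(\frac54+\frac1n\Bigr)-4=\frac{7n-67}{12}-\frac1n,$$
which is again positive for $n\ge 10$. \qed

\subsection{Proof of Corollary C}

Since $R$ is Gorenstein, we have $c=2\de$ and $\tau=\dim T$.

(i) The identity \eqref{cubic-eq} is condition (b) of Lemma \ref{cone-lem} for $N=2$, so $\mg^2\Om\sub dR$. The lower bound is then Theorem B(i). The upper bound follows from Lemmas \ref{exact-lem} and \ref{lower-lem}(i).

The lower bound is positive for $n\ge4$. If $n\le3$, then $R$ is Gorenstein of codimension at most two, hence a complete intersection. In that case $T^1$ is the cokernel of the Jacobian map $R^n\to R^{n-1}$. The entries of this map lie in $\mg$, so $T^1\neq 0$.

(ii) By Lemma \ref{cone-lem} for $N=4$, we have $\mg^4\Om\sub dR$. Now apply Theorem B(ii) with $s=2$. \qed

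\subsection{Examples}\label{ex-sec}

To see that Corollary C(i) covers curves that are not quasi-homogeneous, we apply Gao's perturbation \cite[Prop.\ 2.3]{Gao} to the union of lines considered by Lopatkin \cite[Sec.\ 5.1]{Lo}.

Fix $N\ge4$ and set $E=\mathbb F_2^N$. Let $F$ be the algebra of $k$-valued functions on the set of subspaces $U\sub E$, and put $r=\dim F$. For a subspace $W$, let $e_W\in F$ be the characteristic function of the condition $W\sub U$. These functions form a basis of $F$, and $e_We_{W'}=e_{W+W'}$. Let $F_j$ be the span of the $e_W$ with $\dim W\le j$. The graded algebra
$$S=\bigoplus_{j\ge0}F_jt^j$$
is generated in degree $1$ by the elements $e_vt$, where $v\in E$ and $e_v:=e_{\mathbb F_2v}$. It satisfies \eqref{cubic-eq} by \cite[Lem.\ 5.1, Prop.\ 5.2]{Lo}.

The hyperplane $F_{N-1}\sub F$ is the kernel of
$$\lambda(f)=\sum_U\mu(U,E)f(U),$$
where $\mu$ is the M\"obius function of the lattice of subspaces. All the numbers $\mu(U,E)$ are nonzero, so the bilinear form $\lambda(fg)$ on $F$ is nondegenerate. We can therefore choose $h_v\in F$ such that $(\lambda(e_uh_v))_{u,v\in E}$ is a nonzero skew-symmetric matrix. Set
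$$x_v=e_vt+h_vt^{N-2},\qquad R=k\oplus\bigoplus_{v\in E}k\,x_v\oplus\prod_{j\ge2}F_jt^j\ \sub\ F[[t]].$$

By skew-symmetry, $e_uh_v+e_vh_u\in F_{N-1}$, so $R$ is a subalgebra. Its associated graded algebra for the $t$-adic filtration is $S$. Since $S$ is generated in degree $1$, this filtration is the $\mg$-adic one, and $S$ is the tangent cone of $R$.

No nonzero function supported at a single $U$ lies in $F_{N-1}$. Hence $\cg=t^NF[[t]]=\mg^N$, and $c=Nr$. On the other hand,
$$\de=\sum_{j\ge0}\dim F/F_j=\sum_{W\sub E}\dim W=Nr/2 .$$
Thus $R$ is Gorenstein, of embedding dimension $2^N$.

Finally, we have
$$x_u\,dx_v-x_v\,dx_u=(N-3)(e_uh_v-e_vh_u)\,t^{N-2}dt,$$
and this form is not in $dR$ when $\lambda(e_uh_v)\neq0$. So $J\ne dR$. For a quasi-homogeneous curve the Euler derivation gives $J=dR$, so $R$ is not quasi-homogeneous.

\begin{thebibliography}{99}

\bibitem{Ba} R.~Bassein, {\it On smoothable curve singularities: local methods}, Math. Ann. 230 (1977), 273--277.

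\bibitem{Be} R.~Berger, {\it Differentialmoduln eindimensionaler lokaler Ringe}, Math. Z. 81 (1963), 326--354.

\bibitem{CHWY} B.~Chen, W.~Hu, P.~Wu, S.~S.-T.~Yau, {\it Non-rigidity of normal surface singularities}, arXiv:2612.41770.

\bibitem{CGW} G.~Corti\~nas, S.~C.~Geller, C.~A.~Weibel, {\it The Artinian Berger conjecture}, Math. Z. 228 (1998), 569--588.

\bibitem{Gao} Y.~Gao, {\it Counterexamples to Berger's conjecture and its Artinian analogue}, arXiv:2612.33754.

\bibitem{GMP} G.-M.~Greuel, B.~Martin, G.~Pfister, {\it Numerische Charakterisierung quasihomogener Gorenstein-Kurvensingularit\"aten}, Math. Nachr. 124 (1985), 123--131.

\bibitem{Gu} K.~G\"uttes, {\it Zum Torsionsproblem bei Kurvensingularit\"aten}, Arch. Math. 54 (1990), 499--510.

\bibitem{He} J.~Herzog, {\it Ein Cohen--Macaulay-Kriterium mit Anwendungen auf den Konormalenmodul und den Differentialmodul}, Math. Z. 163 (1978), 149--162.

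\bibitem{HW} J.~Herzog, R.~Waldi, {\it Differentials of linked curve singularities}, Arch. Math. 42 (1984), 335--343.

\bibitem{HMM} C.~Huneke, S.~Maitra, V.~Mukundan, {\it Torsion in differentials and Berger's conjecture}, Res. Math. Sci. 8 (2021), Paper 60.

\bibitem{Lo} V.~Lopatkin, {\it Jets, differential constants and vector fields on fat points: counterexamples to Christophersen's conjecture}, arXiv:2612.44121.

\bibitem{Sch} G.~Scheja, {\it Differentialmoduln lokaler analytischer Algebren}, Schriftenreihe Math. Inst. Univ. Fribourg 2, 1970.

\bibitem{Se} J.-P.~Serre, {\it Algebraic groups and class fields}, Springer-Verlag, New York, 1988.

\end{thebibliography}

\end{document}
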